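\documentclass[12pt]{amsart}
\usepackage[a4paper,hmargin=2.3cm,vmargin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\TAP}{F_{\mathrm{TAP}}}
\newcommand{\Plef}{\mathrm{Plef}_N(Q,\beta)}
\newcommand{\musc}{\mu_{\mathrm{sc}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A short proof of the TAP variational principle]
{A short proof of the TAP variational principle for the constrained multiple spherical SK model}
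\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belius, Fr\"ober and Ko proved that the free energy of several spherical Sherrington--Kirkpatrick replicas with prescribed overlaps is the supremum of a Thouless--Anderson--Palmer (TAP) functional under Plefka's condition. We give a short and elementary proof of this theorem, for all temperatures and external fields. Both bounds follow from one pointwise identity for an explicit Gaussian density. The lower bound evaluates the identity on a typical Gaussian sample. The upper bound averages it over a Gibbs measure, with the Gaussian centered at the barycenter of that measure. The only facts used about the disorder are the semicircle law and the convergence of the spectral norm.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns $n$ copies of the spherical Sherrington--Kirkpatrick (SK) model which share their disorder and whose mutual overlaps are prescribed. Such systems go back to \cite{FPV92,PT07}. Belius, Fr\"ober and Ko \cite{BFK23} showed that their free energy obeys a Thouless--Anderson--Palmer (TAP) variational principle, extending the case $n=1$ due to Belius and Kistler \cite{BK19}. Our aim is to derive this principle from Jensen's inequality and a Gaussian computation.

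We first set up the model. Given i.i.d.\ standard Gaussians $J_{ij}$, let
\[
H_N(\sigma)=\sqrt N\sum_{i,j=1}^N J_{ij}\sigma_i\sigma_j,\qquad \sigma\in\R^N.
\]
Collections of $n$ vectors in $\R^N$ are written as matrices $x\in\R^{n\times N}$ with rows $x^1,\dots,x^n$, so that $xx^\T$ is their overlap matrix. The parameters are a positive definite $n\times n$ matrix $Q$ with unit diagonal, inverse temperatures $\beta\in[0,\infty)^n$, and external fields $h\in\R^{n\times N}$ with $|h^k|\le h_*$ for a constant $h_*$. We put $B=\diag(\beta)$. For matrices, $\|\cdot\|_\infty$ is the largest absolute value of an entry, $\|\cdot\|_2$ is the spectral norm, and inequalities refer to the Loewner order. The constrained free energy is
\begin{equation}\label{eq:FE}
F_N^\eps=\frac1N\log\int_{\|\sigma\sigma^\T-Q\|_\infty\le\eps}
\exp\Big(\sum_{k=1}^n\big(\beta_kH_N(\sigma^k)+Nh^k\cdot\sigma^k\big)\Big)\,d\sigma,
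\end{equation}
where under $d\sigma$ the rows of $\sigma$ are independent and uniform on the unit sphere of $\R^N$.

With $S^{\odot2}=(S_{kl}^2)_{k,l}$, the TAP free energy of a magnetization $m\in\R^{n\times N}$ is
\begin{equation}\label{eq:TAP}
\begin{split}
\TAP(m)={}&\sum_{k=1}^n\big(\beta_kH_N(m^k)+Nh^k\cdot m^k\big)\\
&+\frac N2\log\det(Q-mm^\T)+\frac N2\beta^\T(Q-mm^\T)^{\odot2}\beta .
\end{split}
\end{equation}
The magnetizations that satisfy Plefka's condition form the set
\begin{equation}\label{eq:Plef}
\Plef=\Big\{m\in\R^{n\times N}:\ mm^\T<Q,\ \
\big\|B^{1/2}(Q-mm^\T)B^{1/2}\big\|_2\le\tfrac1{\sqrt2}\Big\}.
\end{equation}

\begin{theorem}[TAP variational principle]\label{thm:main}
There is a constant $C=C(n,Q,\beta,h_*)$ such that for every $\eps\in(0,\frac12)$
\begin{equation}\label{eq:main}
\lim_{N\to\infty}\P\bigg(\Big|F_N^\eps-\sup_{m\in\Plef}\frac1N\TAP(m)\Big|\le C\eps\bigg)=1.
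\end{equation}
In particular, the difference in \eqref{eq:main} tends to zero in probability when first $N\to\infty$ and then $\eps\to0$.
\end{theorem}

The last sentence is the main theorem of \cite{BFK23}, Theorem~1.1 there. As in that paper, the fields may point in arbitrary directions and some of the $\beta_k$ may vanish. For parallel fields, \cite{BFK23} also evaluates the supremum by a separate ground state computation, which we neither use nor revisit.

\begin{remark}
The proof is deterministic once the spectral property \eqref{eq:W} below is known, and it is uniform in $h$. The theorem therefore also holds for Wigner matrices with finite fourth moments and the same normalization, and for fields that depend on the disorder.
\end{remark}

\subsection{Discussion}

The TAP functional and its validity condition originate in \cite{TAP77,Ple82}. For the constrained model a Parisi type formula was proved in \cite{PT07,Ko20}, and was recently extended to non-convex interactions in \cite{Che26}. Without external fields the $2$-spin free energy can also be computed from spherical integrals \cite{GH22,HK22}.

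To our knowledge the only earlier proof of the TAP principle for general $n$ is that of \cite{BFK23}. Its lower bound rests on a matrix second moment computation, Gaussian concentration and restriction to slices. Its upper bound bins the eigenvalues, applies the finite rank spherical integral asymptotics of \cite{GH22}, and integrates over an almost invariant subspace of dimension $o(N)$ taken from \cite{BK19}. This produces a modified TAP functional, whose Hessian is then analyzed to locate the maximizer. None of these steps is needed here. For $n=1$ there are two more recent approaches. Banerjee \cite{Ban25} gives a short computation of the free energy without field. Belius, Briend and Fomichov \cite{BBF26} prove a TAP formula by partitioning the sphere, and allow general limiting spectra and nonlinear fields, which we do not consider.

Several ingredients of our argument are borrowed. Comparing a spherical model with a Gaussian measure whose covariance is a resolvent of the interaction matrix is classical; see \cite{KTJ76,GM05,GT15}. Gaussian entropy bounds on log partition functions appear in \cite{WJ03}, and Gaussians with matched moments underlie the adaptive TAP method of \cite{OW01}. The recentering and the simultaneous diagonalization in Section~\ref{sec:recenter} are used in \cite{BFK23}. That the many eigenvalues near the spectral edge enforce Plefka's condition is an insight of \cite{BK19}, and moving along such eigenvectors orthogonally to the current position is the basic step of Subag's algorithm \cite{Sub21}. What we add is the observation that centering the Gaussian at the Gibbs barycenter gives a sharp upper bound, from which an admissible magnetization can be written down explicitly.

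\subsection{Outline of proof}

Let $Nf$ denote the exponent in \eqref{eq:FE}. In Section~\ref{sec:prelim} we replace the spheres by Lebesgue measure. Then, for a center $m$ and a matrix $S$ with $\|B^{1/2}SB^{1/2}\|_2\le1/\sqrt2$, we construct a Gaussian density $q$ with mean $m$ and an explicit formula for $f-\frac1N\log q$. Up to a small error, the formula consists of a TAP expression, a term linear in $x-m$, and a term measuring how far the overlap matrix of $x-m$ is from $S$.

In Section~\ref{sec:lower} we take $m\in\Plef$ and $S=Q-mm^\T$. For a typical sample of $q$ the overlap constraint holds and the last two terms are negligible. This gives the lower bound.

In Section~\ref{sec:upper} we bound the free energy by the Gibbs average of $f-\frac1N\log q$, taking for $m$ the Gibbs barycenter. The linear term then averages to exactly zero. The matrix $Q-mm^\T$ may violate Plefka's condition, so we shrink it to an admissible $S$, and the last term leaves an excess. Adding eigenvectors from the spectral edge to $m$ produces a point $\tilde m$ with $Q-\tilde m\tilde m^\T=S$, and the energy gained in doing so equals that excess.

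\section{Preliminaries}\label{sec:prelim}

Let $W=W_N=(J+J^\T)/(2\sqrt N)$, so that $H_N(\sigma)=N\sigma\cdot W\sigma$. Since \eqref{eq:main} involves only the law of $J$ for each $N$, we may take the $J_{ij}$ from one infinite array. By the theorems of Wigner and Bai--Yin (see \cite[Chapters 2 and 5]{BS10}), the eigenvalues $\lambda_i$ of $W$ then almost surely satisfy
\begin{equation}\label{eq:W}
\frac1N\sum_{i=1}^N\delta_{\lambda_i}\to\musc\ \text{ weakly}
\qquad\text{and}\qquad \|W\|_2\to\sqrt2,
\end{equation}
where $\musc(d\lambda)=\pi^{-1}\sqrt{2-\lambda^2}\,d\lambda$ on $[-\sqrt2,\sqrt2]$. This is the only result we quote.

From now on we fix a sequence $(W_N)$ satisfying \eqref{eq:W}, and $\eps\in(0,\frac12)$. The constants $C$, and those implicit in $O(\cdot)$, depend only on $n,Q,\beta,h_*$. The symbol $o(1)$ refers to $N\to\infty$ with $\eps$ fixed. All statements are for $N$ large enough, so that in particular $\|W\|_2\le2$ and $o(1)$ terms can be absorbed into $O(\eps)$. Neither the $o(1)$ terms nor the threshold for $N$ depend on the variables $h,m,A,b,x,z$ below.

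For $x,y\in\R^{n\times N}$ write $x\cdot y=\Tr(xy^\T)$ and $|x|^2=x\cdot x$. Define
\[
f(x)=\Tr(BxWx^\T)+h\cdot x,\qquad
\Psi(S)=\frac12\log\det S+\frac12\beta^\T S^{\odot2}\beta .
\]
The integrand in \eqref{eq:FE} is $e^{Nf(\sigma)}$, and
\begin{equation}\label{eq:TAPshort}
\tfrac1N\TAP(m)=f(m)+\Psi(Q-mm^\T).
\end{equation}
The gradient $\nabla f(x)=2BxW+h$ has norm $O(1+|x|)$.

\subsection{From spheres to Lebesgue measure}

We normalize Lebesgue measure on $\R^N$ by the factor $(N/2\pi e)^{N/2}$, and give $\R^{n\times N}$ the product measure, denoted $dx$. All densities refer to these measures. For a positive definite $N\times N$ matrix $K$, the centered Gaussian law on $\R^N$ with covariance $(NK)^{-1}$ then has density
\begin{equation}\label{eq:gauss}
(\det K)^{1/2}\exp\big(\tfrac N2(1-z\cdot Kz)\big).
\end{equation}
Let
\[
\Omega=\{x\in\R^{n\times N}:\|xx^\T-Q\|_\infty\le\eps/2\},\qquad
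\cB=\{x\in\R^{n\times N}:xx^\T\le Q\}.
\]

\begin{lemma}\label{lem:lebesgue}
We have
\[
\frac1N\log\int_\Omega e^{Nf}dx-C\eps\ \le\ F_N^\eps\ \le\ \frac1N\log\int_{\cB}e^{Nf}dx+C\eps .
\]
\end{lemma}

\begin{proof}
Write $x^k=r_k\sigma^k$ with $r_k=|x^k|$, and let $D$ be the set of $x$ for which $\|\sigma\sigma^\T-Q\|_\infty\le\eps$ and $\max_k|r_k^2-1|\le\eps$. By \eqref{eq:gauss}, under $e^{N(n-|x|^2)/2}dx$ the entries of $x$ are i.i.d.\ centered Gaussians of variance $1/N$. Thus $\sigma$ has law $d\sigma$ and is independent of the $r_k$, which tend to $1$ in probability. Hence
\[
\int_D e^{Nf(\sigma)}e^{N(n-|x|^2)/2}dx=(1-o(1))\,e^{NF_N^\eps}.
\]
On $D$ we have $|x|^2=n+O(\eps)$ and $f(\sigma)=f(x)+O(\eps)$, so
\[
F_N^\eps=\frac1N\log\int_De^{Nf}dx+O(\eps).
\]
Since $r_kr_l$ lies between $r_k^2$ and $r_l^2$, we have $\|xx^\T-\sigma\sigma^\T\|_\infty\le\max_k|r_k^2-1|$. As $Q_{kk}=1$, this gives $\Omega\subset D$, and the first inequality follows. It also shows that every $x\in D$ satisfies $\|xx^\T-Q\|_\infty\le2\eps$, and therefore $xx^\T\le Q+2n\eps I\le\rho^2Q$ with $\rho^2=1+2n\eps\|Q^{-1}\|_2$. So $D\subset\rho\cB$. The dilation by $\rho$ has Jacobian $\rho^{nN}=e^{O(\eps)N}$, and $f(\rho x)=f(x)+O(\eps)$ on $\cB$. This proves the second inequality.
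\end{proof}

\subsection{A Gaussian density for one replica}

The Onsager term and the threshold $1/\sqrt2$ both come from the next lemma.

\begin{lemma}\label{lem:one}
For each $b\in[0,1/\sqrt2]$ there is a centered Gaussian density $p_b$ on $\R^N$ whose covariance matrix has trace $1+o(1)$ and spectral norm $o(1)$, and such that for all $z\in\R^N$
\begin{equation}\label{eq:one}
b\,z\cdot Wz-\frac1N\log p_b(z)
=\frac{b^2}2+\Big(\frac12+b^2\Big)(|z|^2-1)+O(\eps)(1+|z|^2).
\end{equation}
\end{lemma}

\begin{proof}
Put $a=(1-\eps)b$ and $K=(1+2a^2)I-2aW$. The eigenvalues of $K$ are $\kappa(a,\lambda_i)$, where
\[
\kappa(a,\lambda)=1+2a^2-2a\lambda=(1-\sqrt2a)^2-2a(\lambda-\sqrt2).
\]
By \eqref{eq:W} all the pairs $(a,\lambda_i)$ lie in the rectangle $[0,(1-\eps)/\sqrt2]\times[-2,\sqrt2+\eps^2/4]$, on which $\kappa\ge\eps^2/2$. So we may let $p_b$ be the density \eqref{eq:gauss}, and its covariance $(NK)^{-1}$ has norm at most $2/(N\eps^2)$.

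Substitute $t=\sqrt2a<1$ and $\lambda=\sqrt2\cos\theta$. Then $\kappa=|1-te^{i\theta}|^2$, so
\[
\log\kappa=-2\sum_{j\ge1}\frac{t^j}{j}\cos j\theta,\qquad
\frac{1-t^2}{\kappa}=1+2\sum_{j\ge1}t^j\cos j\theta .
\]
The measure $\musc$ becomes $\pi^{-1}(1-\cos2\theta)\,d\theta$ on $[0,\pi]$. Under it $\cos2\theta$ has mean $-\frac12$, and $\cos j\theta$ has mean zero for all other $j\ge1$. Therefore $\int\log\kappa\,d\musc=t^2/2=a^2$ and $\int\kappa^{-1}d\musc=1$. Both $\log\kappa$ and $1/\kappa$ are uniformly continuous on the rectangle, so \eqref{eq:W} yields, uniformly in $a$,
\[
\tfrac1N\log\det K=a^2+o(1),\qquad \Tr\big((NK)^{-1}\big)=1+o(1).
\]
The second estimate is the claim about the trace. Inserting the first in \eqref{eq:gauss} gives
\[
a\,z\cdot Wz-\frac1N\log p_b(z)=-\frac{a^2}2-\frac12+\Big(\frac12+a^2\Big)|z|^2+o(1).
\]
Since $|a-b|\le\eps$ and $\|W\|_2\le2$, this implies \eqref{eq:one}.
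\end{proof}

\subsection{Recentering}\label{sec:recenter}

Every positive definite $n\times n$ matrix $S$ has a factorization
\begin{equation}\label{eq:factor}
S=AA^\T\qquad\text{with}\qquad A^\T BA=\diag(b_1,\dots,b_n).
\end{equation}
Indeed, take $A=S^{1/2}U$ where the orthogonal matrix $U$ diagonalizes $S^{1/2}BS^{1/2}$. In any such factorization the $b_k\ge0$ are the eigenvalues of $(B^{1/2}A)(B^{1/2}A)^\T=B^{1/2}SB^{1/2}$. Also $\beta^\T S^{\odot2}\beta=\Tr(BSBS)=\sum_kb_k^2$, so that
\begin{equation}\label{eq:Psi}
\Psi(S)=\log|\det A|+\frac12\sum_{k=1}^nb_k^2 .
\end{equation}
Expanding the quadratic function $f$ gives, for all $m,z\in\R^{n\times N}$,
\begin{equation}\label{eq:expand}
f(m+Az)=f(m)+\nabla f(m)\cdot Az+\sum_{k=1}^nb_k\,z^k\cdot Wz^k .
\end{equation}
The following identity will give both bounds.

\begin{lemma}\label{lem:key}
Let $m\in\R^{n\times N}$, and let $S,A,b$ be as in \eqref{eq:factor} with all $b_k\le1/\sqrt2$. Let $q$ be the density of $m+Az$ when the rows $z^k$ are independent with densities $p_{b_k}$. Then for every $x\in\R^{n\times N}$, with $z=A^{-1}(x-m)$,
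\begin{equation}\label{eq:key}
\begin{split}
f(x)-\frac1N\log q(x)={}&f(m)+\Psi(S)+\nabla f(m)\cdot(x-m)\\
&+\sum_{k=1}^n\Big(\frac12+b_k^2\Big)(|z^k|^2-1)+O(\eps)(1+|z|^2).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
We have $q(x)=|\det A|^{-N}\prod_kp_{b_k}(z^k)$. Subtract $\frac1N\log q(x)$ from \eqref{eq:expand}, apply \eqref{eq:one} to each row of $z$, and use \eqref{eq:Psi}.
\end{proof}

The determinant enters \eqref{eq:key} as an exact Jacobian. For this reason the error is uniform even when $S$ is nearly singular.

\section{Lower bound}\label{sec:lower}

\begin{proposition}[TAP lower bound]\label{prop:lower}
For all $m\in\Plef$ we have $F_N^\eps\ge\frac1N\TAP(m)-C\eps$.
\end{proposition}

\begin{proof}
Factor $S=Q-mm^\T$ as in \eqref{eq:factor}. Plefka's condition says that all $b_k\le1/\sqrt2$, so Lemma~\ref{lem:key} applies. Since $AA^\T+mm^\T=Q$, the norms of $A$, $m$ and $\nabla f(m)$ are $O(1)$.

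Let $x=m+Az$ have density $q$, and let $\Sigma_k$ be the covariance matrix of $z^k$. For $k\ne l$ and $w\in\R^N$,
\begin{gather*}
\E(|z^k|^2-1)^2=2\Tr(\Sigma_k^2)+(\Tr\Sigma_k-1)^2,\\
\E(z^k\cdot z^l)^2=\Tr(\Sigma_k\Sigma_l),\qquad
\E(z^k\cdot w)^2\le\|\Sigma_k\|_2|w|^2 .
\end{gather*}
By Lemma~\ref{lem:one} and the bound $\Tr(\Sigma_k\Sigma_l)\le\|\Sigma_k\|_2\Tr\Sigma_l$, which holds also for $k=l$, it follows that $\nabla f(m)\cdot Az$ and all entries of $zz^\T-I$ and $zm^\T$ have second moment $o(1)$. The same is then true for the entries of
\[
xx^\T-Q=A(zz^\T-I)A^\T+Azm^\T+mz^\T A^\T .
\]
By Markov's inequality the set
\[
\Gamma=\Big\{x\in\Omega:\ |\nabla f(m)\cdot(x-m)|\le\eps,\ \ \max_k\big||z^k|^2-1\big|\le\eps\Big\}
\]
therefore satisfies $\int_\Gamma q\,dx\ge\frac12$. On $\Gamma$, \eqref{eq:key} and \eqref{eq:TAPshort} give $f-\frac1N\log q=\frac1N\TAP(m)+O(\eps)$. Consequently
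\[
\int_\Omega e^{Nf}dx\ \ge\ e^{\TAP(m)-C\eps N}\int_\Gamma q\,dx\ \ge\ \tfrac12e^{\TAP(m)-C\eps N},
\]
and Lemma~\ref{lem:lebesgue} finishes the proof.
\end{proof}

\section{Upper bound}\label{sec:upper}

\begin{proposition}[TAP upper bound]\label{prop:upper}
There is an $\tilde m\in\Plef$ with $F_N^\eps\le\frac1N\TAP(\tilde m)+C\eps$.
\end{proposition}

\begin{proof}
Let $Z=\int_{\cB}e^{Nf}dx$, and let $\langle\cdot\rangle$ be the average with respect to the Gibbs density $Z^{-1}e^{Nf}$ on $\cB$. For any positive probability density $q$, Jensen's inequality gives $\langle\log(qe^{-Nf})\rangle\le\log\langle qe^{-Nf}\rangle\le-\log Z$. With Lemma~\ref{lem:lebesgue} we get
\begin{equation}\label{eq:jensen}
F_N^\eps\le\Big\langle f-\frac1N\log q\Big\rangle+C\eps .
\end{equation}

\emph{Step 1: Centering at the barycenter.}
Set $m=\langle x\rangle$ and $R=Q-mm^\T$. Since $xx^\T\le Q$ on $\cB$,
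\begin{equation}\label{eq:cov}
R\ \ge\ \big\langle(x-m)(x-m)^\T\big\rangle\ >\ 0,
\end{equation}
where the strict inequality holds because the Gibbs measure has a density. Factor $R=A_0A_0^\T$ with $A_0^\T BA_0=\diag(c_1,\dots,c_n)$, as in \eqref{eq:factor}. Each $c_k$ is $O(1)$ because $R\le Q$, but it may exceed $1/\sqrt2$. We therefore shrink the columns of $A_0$, defining
\[
t_k=\max(1,\sqrt2c_k),\qquad A=A_0\diag(t_1^{-1/2},\dots,t_n^{-1/2}),\qquad S=AA^\T .
\]
Then $R=A\diag(t)A^\T$, and $A^\T BA=\diag(b)$ with $b_k=c_k/t_k\le1/\sqrt2$. Note that
\begin{equation}\label{eq:dichotomy}
\text{for each }k,\text{ either }t_k=1\text{ or }b_k=1/\sqrt2 .
\end{equation}

We use \eqref{eq:jensen} with the density $q$ that Lemma~\ref{lem:key} associates with $m$ and $A$. The linear term of \eqref{eq:key} has average zero by the choice of $m$. By \eqref{eq:cov}, $z=A^{-1}(x-m)$ satisfies $\langle zz^\T\rangle\le\diag(t)$, so $\langle|z^k|^2\rangle\le t_k=O(1)$. Finally $(\frac12+b_k^2)(t_k-1)=t_k-1$ by \eqref{eq:dichotomy}. Hence
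\begin{equation}\label{eq:excess}
F_N^\eps\le f(m)+\Psi(S)+\sum_{k=1}^n(t_k-1)+C\eps .
\end{equation}

\emph{Step 2: Absorbing the excess into the magnetization.}
By \eqref{eq:W} the eigenvectors of $W$ with eigenvalue at least $\sqrt2-\eps$ span a space of dimension at least $3n$. In this space choose orthonormal vectors $v^1,\dots,v^n$ that are orthogonal to the $n$ rows of $m$ and the $n$ rows of $\nabla f(m)$. Let $y\in\R^{n\times N}$ have rows $y^k=\sqrt{t_k-1}\,v^k$, and put $\tilde m=m+Ay$. Since $ym^\T=0$ and $yy^\T=\diag(t)-I$,
\[
Q-\tilde m\tilde m^\T=R-A\big(\diag(t)-I\big)A^\T=S .
\]
The matrix $S$ is positive definite and $B^{1/2}SB^{1/2}$ has eigenvalues $b_k\le1/\sqrt2$, so $\tilde m\in\Plef$. Furthermore $\nabla f(m)\cdot Ay=0$, so \eqref{eq:expand} and \eqref{eq:dichotomy} give
\[
f(\tilde m)=f(m)+\sum_{k=1}^nb_k(t_k-1)\,v^k\cdot Wv^k
\ \ge\ f(m)+\frac{\sqrt2-\eps}{\sqrt2}\sum_{k=1}^n(t_k-1).
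\]
As $t_k=O(1)$, comparison with \eqref{eq:excess} shows that $F_N^\eps\le f(\tilde m)+\Psi(Q-\tilde m\tilde m^\T)+C\eps$. By \eqref{eq:TAPshort} this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\eps\in(0,\frac12)$. Almost surely \eqref{eq:W} holds, and then Propositions~\ref{prop:lower} and~\ref{prop:upper} show that the event in \eqref{eq:main} occurs for all large $N$. Its probability therefore tends to one.
\end{proof}

\begin{thebibliography}{FPV92}

\bibitem[BS10]{BS10}
Z.~Bai and J.~W. Silverstein, \emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd ed., Springer, 2010.

\bibitem[Ban25]{Ban25}
D.~Banerjee, \emph{A short proof of free energy limit of two spin spherical Sherrington-Kirkpatrick model at any temperature}, arXiv:2508.06298.

\bibitem[BBF26]{BBF26}
D.~Belius, S.~Briend and V.~Fomichov, \emph{TAP variational formula for $2$-spin models with general interaction matrix and marginality}, arXiv:2610.13670.

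\bibitem[BFK23]{BFK23}
D.~Belius, L.~Fr\"ober and J.~Ko, \emph{TAP variational principle for the constrained overlap multiple spherical Sherrington-Kirkpatrick model}, arXiv:2304.04031.

\bibitem[BK19]{BK19}
D.~Belius and N.~Kistler, \emph{The TAP--Plefka variational principle for the spherical SK model}, Comm. Math. Phys. 367 (2019), 991--1017.

\bibitem[Che26]{Che26}
H.-B. Chen, \emph{Free energy of spherical vector spin glasses}, arXiv:2611.00710.

\bibitem[FPV92]{FPV92}
S.~Franz, G.~Parisi and M.~A. Virasoro, \emph{The replica method on and off equilibrium}, J. Phys. I France 2 (1992), 1869--1880.

\bibitem[GT15]{GT15}
G.~Genovese and D.~Tantari, \emph{Legendre duality of spherical and Gaussian spin glasses}, Math. Phys. Anal. Geom. 18 (2015); arXiv:1409.0062.

\bibitem[GH22]{GH22}
A.~Guionnet and J.~Husson, \emph{Asymptotics of $k$ dimensional spherical integrals and applications}, ALEA 19 (2022); arXiv:2101.01983.

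\bibitem[GM05]{GM05}
A.~Guionnet and M.~Ma\"{\i}da, \emph{A Fourier view on the $R$-transform and related asymptotics of spherical integrals}, J. Funct. Anal. 222 (2005), 435--490.

\bibitem[HK22]{HK22}
J.~Husson and J.~Ko, \emph{Spherical integrals of sublinear rank}, arXiv:2208.03642.

\bibitem[Ko20]{Ko20}
J.~Ko, \emph{Free energy of multiple systems of spherical spin glasses with constrained overlaps}, Electron. J. Probab. 25 (2020), no.~28, 1--34.

\bibitem[KTJ76]{KTJ76}
J.~M. Kosterlitz, D.~J. Thouless and R.~C. Jones, \emph{Spherical model of a spin-glass}, Phys. Rev. Lett. 36 (1976), 1217--1220.

\bibitem[OW01]{OW01}
M.~Opper and O.~Winther, \emph{Adaptive and self-averaging Thouless-Anderson-Palmer mean-field theory for probabilistic modeling}, Phys. Rev. E 64 (2001), 056131.

\bibitem[PT07]{PT07}
D.~Panchenko and M.~Talagrand, \emph{On the overlap in the multiple spherical SK models}, Ann. Probab. 35 (2007), 2321--2355.

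\bibitem[Ple82]{Ple82}
T.~Plefka, \emph{Convergence condition of the TAP equation for the infinite-ranged Ising spin glass model}, J. Phys. A 15 (1982), 1971--1978.

\bibitem[Sub21]{Sub21}
E.~Subag, \emph{Following the ground states of full-RSB spherical spin glasses}, Comm. Pure Appl. Math. 74 (2021), 1021--1044.

\bibitem[TAP77]{TAP77}
D.~J. Thouless, P.~W. Anderson and R.~G. Palmer, \emph{Solution of `Solvable model of a spin glass'}, Philos. Mag. 35 (1977), 593--601.

\bibitem[WJ03]{WJ03}
M.~J. Wainwright and M.~I. Jordan, \emph{Semidefinite relaxations for approximate inference on graphs with cycles}, Advances in Neural Information Processing Systems 16 (2003), 369--376.

\end{thebibliography}

\end{document}
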